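\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\mcD}{\mathscr{D}}
\newcommand{\mcS}{\mathcal{S}}

\begin{document}

\title[A short proof of nonlocal $L^p$ compactness]{A short proof of $L^p$ compactness for nonlocal spaces of vector fields, with an application to variational convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Mengesha and Tian proved that the energy spaces of linearized peridynamics on a bounded Lipschitz domain embed compactly in $L^p$ when the kernel is radial, monotone and sufficiently singular. We derive their theorem from one pointwise inequality and the compactness of convolution operators. The inequality holds at every point of the domain, so interior compactness and a boundary estimate are not needed. The proof uses only a cone condition and the nonintegrability of the kernel, which is also necessary. It therefore settles a borderline case that they left open. Their results on sequences of kernels and on variational convergence follow with little extra work.
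\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
In linearized peridynamics \cite{Si00,Si10}, a displacement $u:\Omega\to\R^d$ stretches the bond between two points $x$ and $y$ by the relative amount
\[
\mcD(u)(x,y)=\frac{(u(y)-u(x))\cdot e}{|y-x|},\qquad e=e(x,y):=\frac{y-x}{|y-x|}.
\]
For a measurable kernel $\rho\ge0$ and $1\le p<\infty$, put
\[
|u|_\rho^p=\int_\Omega\int_\Omega\rho(y-x)\,|\mcD(u)(x,y)|^p\,dy\,dx,\qquad
\mcS_{\rho,p}(\Omega)=\{u\in L^p(\Omega;\R^d):|u|_\rho<\infty\}.
\]
The norm of this space is $(\|u\|_p^p+|u|_\rho^p)^{1/p}$, where $\|\cdot\|_p$ is the norm of $L^p(\Omega;\R^d)$. The seminorm sees only the component of $u(y)-u(x)$ along the bond. In particular, it vanishes on the space $\mathcal R$ of affine fields with skew-symmetric gradient.

The central result of Du, Mengesha and Tian \cite[Theorem 1.3]{DMT} is that $\mcS_{\rho,p}(\Omega)$ embeds compactly in $L^p(\Omega;\R^d)$ for a bounded Lipschitz domain $\Omega$, provided that $\rho\in L^1_{loc}(\R^d)$ is radial and positive near the origin, $r^{-p}\rho(r)$ is nonincreasing, and
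\begin{equation}\label{old}
\lim_{\delta\to0}\ \delta^{-p}\int_{B_\delta}\rho(z)\,dz=\infty .
\end{equation}
Our purpose is to give a short proof of this theorem. Of the kernel we ask only that
\begin{equation}\label{N}
\rho\ge0\ \text{ is radial}\qquad\text{and}\qquad\int_{B_r}\frac{\rho(z)}{|z|^p}\,dz=\infty\quad\text{for every }r>0 .
\end{equation}
For radial kernels \eqref{old} implies \eqref{N}, since the integral in \eqref{N} is at least $\delta^{-p}\int_{B_\delta}\rho$ for every $\delta<r$.

Throughout, $d\ge1$ and $\Omega\subset\R^d$ is a nonempty bounded open set of diameter $R$ that satisfies the \emph{cone condition}. This means that there are $h>0$ and a nonempty open cap $\Lambda\subset\Sph$ such that, for each $x\in\Omega$, some orthogonal matrix $O_x$ satisfies
\begin{equation}\label{cone}
x+tO_xs\in\Omega\qquad\text{for all }0<t<h,\ s\in\Lambda .
\end{equation}
Every bounded Lipschitz domain has this property \cite[Chapter 4]{AF}.

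The application that motivates \cite{DMT} concerns the case $p=2$. Fix $\alpha,\beta>0$, $f\in L^2(\Omega;\R^d)$ and $\rho\in L^1_{loc}(\R^d)$. For $u\in\mcS_{\rho,2}(\Omega)$ let $\mathfrak D_\rho(u)(x)=\int_\Omega\rho(y-x)\mcD(u)(x,y)\,dy$. This integral converges absolutely for a.e.\ $x$ by the Cauchy--Schwarz inequality. The strain energy is
\[
W_\rho(u)=\beta\int_\Omega\mathfrak D_\rho(u)^2\,dx+\alpha\int_\Omega\int_\Omega\rho(y-x)\Big(\mcD(u)(x,y)-\frac1d\,\mathfrak D_\rho(u)(x)\Big)^2dy\,dx .
\]
Set $E_\rho(u)=W_\rho(u)-\int_\Omega f\cdot u$ on $\mcS_{\rho,2}(\Omega)$, and $E_\rho=+\infty$ on the rest of $L^2(\Omega;\R^d)$. We call a set $V$ \emph{star-shaped} if $tV\subset V$ for $0\le t\le1$.

\begin{theorem}[Variational convergence]\label{thm:gamma}
Let $p=2$, let $\Omega$ be connected, and let $\rho\in L^1_{loc}(\R^d)$ satisfy \eqref{N}. Let $\rho_n$ be radial kernels with $0\le\rho_n\le\rho$ and $\rho_n\to\rho$ a.e.
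\begin{itemize}
\item[a)] $E_{\rho_n}$ $\Gamma$-converges to $E_\rho$ in $L^2(\Omega;\R^d)$. More precisely, $E_\rho(u)\le\liminf E_{\rho_n}(u_n)$ whenever $u_n\to u$ in $L^2$, and $E_{\rho_n}(u)\to E_\rho(u)$ for every $u$.
\item[b)] Let $V\subset L^2(\Omega;\R^d)$ be closed with $V\cap\mathcal R=\{0\}$, and let $u_n$ minimize $E_{\rho_n}$ over $V$. Every limit point of $\{u_n\}$ lies in $V\cap\mcS_{\rho,2}(\Omega)$ and minimizes $E_\rho$ over $V$. The sequence is precompact in $L^2$ if it is bounded there, and it is bounded if $V$ is star-shaped.
\end{itemize}
\end{theorem}

This corresponds to \cite[Theorem 1.2]{DMT}. There, precompactness is asserted for every weakly closed $V$ with $V\cap\mathcal R=\{0\}$. Some further condition on $V$ is necessary, as an example in Section \ref{sec:disc} shows. Ours covers subspaces, cones and convex sets.

\subsection{Compactness results}

\subsubsection{$L^p$ compactness}
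The main theorem is the following.

\begin{theorem}[$L^p$ compactness]\label{thm:main}
Let $1\le p<\infty$ and let $\rho$ satisfy \eqref{N}. Then every bounded sequence in $\mcS_{\rho,p}(\Omega)$ is precompact in $L^p(\Omega;\R^d)$, and all its limit points belong to $\mcS_{\rho,p}(\Omega)$.
\end{theorem}

This contains \cite[Theorem 1.3]{DMT}. It also applies to $\rho(z)=|z|^{p-d}$, which violates \eqref{old} and for which compactness is left open in \cite{DMT}. Among nonnegative radial kernels in $L^1_{loc}$, condition \eqref{N} is necessary as well; see Section \ref{sec:disc}.

The proof in \cite{DMT} follows the scheme of Ponce \cite{Po}. It first obtains interior compactness from translation estimates and a variant of the Riesz--Fr\'echet--Kolmogorov theorem. It then controls the mass near $\partial\Omega$ by means of Lipschitz charts, a covering argument and cut-off functions. The appendix of \cite{DMT} shortens the first step, but the boundary estimate remains, and it requires \eqref{old}. For scalar functions, global compactness is proved in \cite[Theorem 6.6]{Fo} under compatibility conditions between the kernel and the boundary, and in \cite{BB} through an extension theorem for decreasing, doubling kernels. Nonlocal Korn inequalities can reduce the vector case to the scalar one, but they require additional hypotheses; see the recent work of Scott \cite{Sc}, which takes its compact embedding from \cite{DMT}.

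The closest antecedent of our argument is due to Jarohs and Weth \cite{JW}. They proved local compactness for scalar functions on $\R^d$ by comparing a function with its average against a truncation of the kernel. The appendix of \cite{DMT} adapts this to vector fields on $\R^d$ by inserting the matrix $e\otimes e$. We use both ideas. We also use the fact that the integral of $e\otimes e$ over a cone is positive definite, which appears in \cite[Lemma 3.4]{DMT} and in proofs of peridynamic Poincar\'e inequalities such as \cite{MD}.

What we add is to average over $\Omega$ itself. Such an average does not reproduce constants near $\partial\Omega$, but this is harmless. It is enough that the matrix $\int_\Omega w(y-x)\,e\otimes e\,dy$ be bounded below by a fixed fraction of the total mass of the truncated kernel $w$. The cone condition gives this bound at every $x\in\Omega$, for all truncations at once. The boundary step then disappears.

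\subsubsection{Sequences of kernels}
The same proof allows the kernel to vary.

\begin{theorem}\label{thm:seq}
Let $1\le p<\infty$, let $\rho$ satisfy \eqref{N}, and let $\rho_n\ge0$ be radial kernels with
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\rho_n\ge\rho\quad\text{a.e.}
\end{equation}
If $\sup_n(\|u_n\|_p+|u_n|_{\rho_n})<\infty$, then $\{u_n\}$ is precompact in $L^p(\Omega;\R^d)$ and its limit points belong to $\mcS_{\rho,p}(\Omega)$. Condition \eqref{liminf} holds, in particular, if $\rho_n\rightharpoonup\rho$ weakly in $L^1_{loc}(\R^d)$ and each $r^{-p}\rho_n(r)$ is nonincreasing.
\end{theorem}

The last sentence recovers \cite[Theorem 1.4]{DMT}, without the assumption $\rho_n\le c\rho$ made there. We also obtain the uniform inequality of \cite[Corollary 1.5]{DMT}, for which $V$ again needs a scaling property.

\begin{corollary}[Poincar\'e--Korn inequality]\label{cor:PK}
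Let $\Omega$ be connected and let $p,\rho,\rho_n$ be as in Theorem \ref{thm:seq}. Let $V\subset L^p(\Omega;\R^d)$ be closed and star-shaped, with $V\cap\mathcal R=\{0\}$. There are a constant $C=C(V,\rho,p,\Omega)$ and an index $N$ such that
\[
\|u\|_p\le C\,|u|_{\rho_n}\qquad\text{for all }n\ge N\text{ and all }u\in V\text{ with }\|u\|_p\ge1 .
\]
If $V$ is a cone, for instance a subspace, the inequality holds for all $u\in V$.
\end{corollary}

Section \ref{sec:gamma} deduces Theorem \ref{thm:gamma} from the compactness results. These are proved in Section \ref{sec:comp}, which does not depend on Section \ref{sec:gamma}. The whole proof of Theorem \ref{thm:main} is in Subsections \ref{sub:tech} and \ref{sub:main}.

\section{Proof of the variational convergence}\label{sec:gamma}

In this section the hypotheses of Theorem \ref{thm:gamma} are in force. Let $H=L^2(\Omega\times\Omega)$, and define $J_\rho:L^2(\Omega)\to H$ by $J_\rho v(x,y)=\sqrt{\rho(y-x)}\,v(x)$. For $u\in\mcS_{\rho,2}(\Omega)$, the function $g=\sqrt{\rho(y-x)}\,\mcD(u)$ satisfies $\|g\|_H=|u|_\rho$ and $J_\rho^*g=\mathfrak D_\rho(u)$. Hence
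\[
W_\rho(u)=Q_\rho(g),\qquad\text{where}\quad Q_\rho(g):=\beta\|J_\rho^*g\|_{L^2(\Omega)}^2+\alpha\|g-d^{-1}J_\rho J_\rho^*g\|_H^2 .
\]
The form $Q_\rho$ is continuous and convex on $H$, so it is weakly lower semicontinuous.

\begin{lemma}\label{lem:Q}
$Q_{\rho_n}\to Q_\rho$ uniformly on bounded subsets of $H$, and $\|g\|_H^2\le C\,Q_{\rho_n}(g)$ for all $g\in H$, with $C$ independent of $n$.
\end{lemma}

\begin{proof}
By dominated convergence, $\|J_{\rho_n}-J_\rho\|\le\|\sqrt{\rho_n}-\sqrt\rho\|_{L^2(B_R)}\to0$. This gives the first claim. The second follows from $\|J_{\rho_n}\|^2\le\|\rho\|_{L^1(B_R)}$ and
\[
\|g\|_H\le\|g-d^{-1}J_{\rho_n}J_{\rho_n}^*g\|_H+d^{-1}\|J_{\rho_n}\|\,\|J_{\rho_n}^*g\|_{L^2(\Omega)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
a) The load term is continuous in $L^2$, so only the strain energies matter. Let $u_n\to u$ in $L^2$ with $\liminf E_{\rho_n}(u_n)<\infty$. Pass to a subsequence along which the energies are finite and tend to this lower limit, and along which $u_n\to u$ a.e. By Lemma \ref{lem:Q}, the functions $g_n=\sqrt{\rho_n}\,\mcD(u_n)$ are bounded in $H$. They converge a.e.\ to $g=\sqrt\rho\,\mcD(u)$, so $g\in H$ and $g_n\rightharpoonup g$. Therefore $u\in\mcS_{\rho,2}(\Omega)$ and
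\[
W_\rho(u)=Q_\rho(g)\le\liminf Q_\rho(g_n)=\liminf Q_{\rho_n}(g_n)=\liminf W_{\rho_n}(u_n).
\]
If $u\notin\mcS_{\rho,2}(\Omega)$, the lower bound just proved forces $E_{\rho_n}(u)\to\infty$. If $u\in\mcS_{\rho,2}(\Omega)$, then $\sqrt{\rho_n}\,\mcD(u)\to\sqrt\rho\,\mcD(u)$ in $H$ by dominated convergence, and Lemma \ref{lem:Q} gives $E_{\rho_n}(u)\to E_\rho(u)$.

b) If a subsequence of $\{u_n\}$ converges to $u$, then $u\in V$. Along it, part a) gives
\[
E_\rho(u)\le\liminf E_{\rho_n}(u_n)\le\lim E_{\rho_n}(v)=E_\rho(v)\qquad\text{for all }v\in V .
\]
So $u$ is a minimizer, and the choice $v=0$ shows that $u\in\mcS_{\rho,2}(\Omega)$. Next, $E_{\rho_n}(u_n)\le E_{\rho_n}(0)=0$ and Lemma \ref{lem:Q} yield
\begin{equation}\label{apriori}
|u_n|_{\rho_n}^2\le C\|f\|_2\|u_n\|_2 .
\end{equation}
If $\{u_n\}$ is bounded in $L^2$, it is therefore precompact by Theorem \ref{thm:seq}. If $V$ is star-shaped, then \eqref{apriori} and Corollary \ref{cor:PK} give $\|u_n\|_2\le\max\{1,C'\|f\|_2\}$ for large $n$.
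\end{proof}

\section{Global compactness}\label{sec:comp}

\subsection{Two elementary lemmas}\label{sub:tech}
The first lemma is classical (compare \cite[Corollary 4.28]{Br}). We include a proof for completeness.

\begin{lemma}\label{lem:conv}
For $K\in L^1(B_R;\R^{d\times d})$, the operator $T_Ku(x)=\int_\Omega K(y-x)u(y)\,dy$ is compact on $L^p(\Omega;\R^d)$.
\end{lemma}

\begin{proof}
Young's inequality gives $\|T_K\|\le\|K\|_{L^1(B_R)}$. If $K$ is a polynomial, then $T_K$ has finite rank. Polynomials are dense in $L^1(B_R)$, so in general $T_K$ is a norm limit of operators of finite rank.
\end{proof}

With $\Lambda$ as in \eqref{cone} and $\sigma$ the surface measure on $\Sph$, let
\[
c_0=\frac1{\sigma(\Sph)}\,\min_{|a|=1}\int_\Lambda(a\cdot s)^2\,d\sigma(s).
\]
This number is positive, because the open set $\Lambda$ lies in no hyperplane through the origin.

\begin{lemma}\label{lem:key}
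Let $w$ be a bounded radial function that vanishes outside $B_h$, with $0\le w(z)\le\rho(z)/|z|^p$ and $m:=\int w>0$. There is a compact operator $T$ on $L^p(\Omega;\R^d)$ such that
\begin{equation}\label{key}
c_0\|u\|_p\le m^{-1/p}\,|u|_\rho+\|Tu\|_p\qquad\text{for all }u\in L^p(\Omega;\R^d).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\Omega$, let $\mu_x$ be the measure $m^{-1}w(y-x)\,dy$ on $\Omega$. Its mass is at most $1$. Define
\[
Tu(x)=\int_\Omega(u(y)\cdot e)\,e\,d\mu_x(y),\qquad e=\frac{y-x}{|y-x|}.
\]
This operator is compact by Lemma \ref{lem:conv}, applied with $K(z)=m^{-1}w(z)\,z\otimes z/|z|^2$. Integrating in polar coordinates over the cone \eqref{cone} gives, for all $x\in\Omega$ and $a\in\R^d$,
\begin{equation}\label{lower}
\int_\Omega(a\cdot e)^2\,d\mu_x(y)\ge\frac1m\int_0^hw(t)\,t^{d-1}dt\int_\Lambda(a\cdot O_xs)^2\,d\sigma(s)\ge c_0|a|^2 .
\end{equation}
Take $a=u(x)$, and in one of the two factors write $u(x)\cdot e=(u(x)-u(y))\cdot e+u(y)\cdot e$. This gives
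\[
c_0|u(x)|^2\le\int_\Omega\big(u(x)\cdot e\big)\big((u(x)-u(y))\cdot e\big)\,d\mu_x(y)+u(x)\cdot Tu(x).
\]
By the Cauchy--Schwarz inequality in $\R^d$ and H\"older's inequality for $\mu_x$,
\[
c_0|u(x)|\le\Big(\int_\Omega|(u(y)-u(x))\cdot e|^p\,d\mu_x(y)\Big)^{1/p}+|Tu(x)| .
\]
Since $w(z)\le\rho(z)/|z|^p$, the last integral is at most $m^{-1}\int_\Omega\rho(y-x)|\mcD(u)(x,y)|^p\,dy$. Taking $L^p$ norms in $x$ proves \eqref{key}.
\end{proof}

\subsection{Compactness in $L^p(\Omega)$: proof of Theorem \ref{thm:main}}\label{sub:main}
Let $\|u_n\|_p+|u_n|_\rho\le M$, and suppose that $\{u_n\}$ is not precompact. Then it is not totally bounded, so after passing to a subsequence there is $\varepsilon>0$ with $\|u_n-u_j\|_p\ge\varepsilon$ for all $n\ne j$. Let
\[
w(z)=\chi_{B_h}(z)\min\{N,\ \rho(z)/|z|^p\}.
\]
By \eqref{N} and monotone convergence, $m=\int w\to\infty$ as $N\to\infty$. Fix $N$ so large that $2Mm^{-1/p}\le c_0\varepsilon/2$. Then \eqref{key}, applied to $u_n-u_j$, gives
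\[
\|Tu_n-Tu_j\|_p\ge c_0\varepsilon/2\qquad\text{for all }n\neq j .
\]
This is impossible, because $T$ is compact and $\{u_n\}$ is bounded in $L^p$. Finally, any limit point $u$ is the a.e.\ limit of a subsequence, so $|u|_\rho\le M$ by Fatou's lemma. \qed

\subsection{Compactness for a sequence of kernels: proof of Theorem \ref{thm:seq}}
Let $\|u_n\|_p+|u_n|_{\rho_n}\le M$. Condition \eqref{liminf} passes to subsequences, so if precompactness fails we may again assume that $\|u_n-u_j\|_p\ge\varepsilon$ for $n\ne j$. Set
\[
\underline\rho_N=\inf_{n\ge N}\rho_n,\qquad w(z)=\chi_{B_h}(z)\min\{N,\ \underline\rho_N(z)/|z|^p\}.
\]
As $N\to\infty$, $w$ increases to a function that is at least $\rho(z)/|z|^p$ a.e.\ on $B_h$. Hence $m\to\infty$, and we fix $N$ as before. For $n,j\ge N$ we have $|u_n-u_j|_{\underline\rho_N}\le2M$. Lemma \ref{lem:key}, with $\underline\rho_N$ in place of $\rho$, now gives the same contradiction.

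If $u_n\to u$ in $L^p$ along a subsequence, then \eqref{liminf} and Fatou's lemma, applied along a further subsequence that converges a.e., give
\begin{equation}\label{fatou}
|u|_\rho\le\liminf|u_n|_{\rho_n}.
\end{equation}
In particular $u\in\mcS_{\rho,p}(\Omega)$.

It remains to prove the last assertion. For $0<r<t$ let $A=\{r<|z|<t\}$. Monotonicity and weak convergence give
\[
\frac{\rho_n(r)}{r^p}\ge\frac1{|A|}\int_A\frac{\rho_n(z)}{|z|^p}\,dz\longrightarrow\frac1{|A|}\int_A\frac{\rho(z)}{|z|^p}\,dz\qquad(n\to\infty).
\]
As $t\downarrow r$, the right-hand side tends to $r^{-p}\rho(r)$ for a.e.\ $r$, by Lebesgue differentiation in the radial variable. This is \eqref{liminf}. \qed

\subsection{Poincar\'e--Korn inequality: proof of Corollary \ref{cor:PK}}
We first check the standard fact that $|v|_\rho=0$ implies $v\in\mathcal R$. By \eqref{N}, the set $\{t:\rho(t)>0\}$ meets every interval $(0,r)$ in positive measure. By Fubini's theorem, there are therefore radii $t_j\downarrow0$ such that, for a.e.\ $s\in\Sph$ and all $j$,
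\[
(v(x+t_js)-v(x))\cdot s=0\qquad\text{for a.e. }x\in\Omega\cap(\Omega-t_js).
\]
Dividing by $t_j$ and letting $j\to\infty$, we get $s\cdot(\nabla v)s=0$ in the sense of distributions for a.e.\ $s$. So $\gamma_{ij}:=\partial_iv_j+\partial_jv_i$ vanishes, and $2\partial_j\partial_kv_i=\partial_j\gamma_{ik}+\partial_k\gamma_{ij}-\partial_i\gamma_{jk}=0$. Since $\Omega$ is connected, $v\in\mathcal R$.

Now let $\Sigma=\{v\in V:\|v\|_p=1\}$, and let $\lambda$ and $\lambda_n$ be the infima over $\Sigma$ of $|\cdot|_\rho$ and $|\cdot|_{\rho_n}$, possibly $+\infty$. Put $\ell=\liminf\lambda_n$. If $\ell<\infty$, choose $v_n\in\Sigma$ with $|v_n|_{\rho_n}\to\ell$ along a subsequence. Theorem \ref{thm:seq} and \eqref{fatou} give a limit point $v\in\Sigma$ with $|v|_\rho\le\ell$, and $|v|_\rho>0$ because $v\notin\mathcal R$. Thus in every case $\ell\ge\lambda$ and $\ell>0$. The particular choice $\rho_n=\rho$ shows that $\lambda>0$.

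Fix $C>1/\lambda$. Then $\lambda_n>1/C$ for all large $n$. It remains to note that $u/\|u\|_p\in\Sigma$ when $u\in V$ and $\|u\|_p\ge1$, and for every nonzero $u\in V$ when $V$ is a cone. \qed

\section{Discussions}\label{sec:disc}

\subsection*{Necessity of \eqref{N}}
Suppose that a nonnegative radial $\rho\in L^1_{loc}(\R^d)$ violates \eqref{N}. Then $I=\int_{B_R}\rho(z)|z|^{-p}dz$ is finite, and $|u|_\rho\le2I^{1/p}\|u\|_p$. So $\mcS_{\rho,p}(\Omega)=L^p(\Omega;\R^d)$ with equivalent norms, and the embedding is not compact.

\subsection*{The admissible set}
Let $\phi(x)=x$, let $b\ne0$ be a constant vector, and let $V=\{0\}\cup\{\phi+nb:n\in\mathbb N\}$. This is a closed subset of a finite-dimensional space, so it is weakly closed, and $V\cap\mathcal R=\{0\}$. For $\rho\in L^1_{loc}$, the seminorm $|\phi+nb|_\rho$ is finite and independent of $n$, while $\|\phi+nb\|_p\to\infty$. So no Poincar\'e--Korn inequality holds on $V$. If $p=2$, $\int_\Omega f=0$ and $\int_\Omega f\cdot\phi>W_\rho(\phi)$, then the fields $\phi+nb$ form an unbounded sequence of minimizers of $E_\rho$ over $V$. Weak closedness and $V\cap\mathcal R=\{0\}$ alone are therefore not enough in Theorem \ref{thm:gamma}\,b) or Corollary \ref{cor:PK}.

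\subsection*{Kernels that are not radial}
Radial symmetry was used only in \eqref{lower}. Suppose instead that $\rho(z)\ge\tilde\rho(z)$ whenever $z/|z|\in\Lambda'$, where $\sigma(\Lambda')>0$ and $\tilde\rho$ satisfies \eqref{N}. Given a bounded open set $D$, let $\Omega$ be a ball containing $D+B_1$. Take $w(z)=\min\{N,\tilde\rho(z)/|z|^p\}$ when $|z|<1$ and $z/|z|\in\Lambda'$, and $w=0$ elsewhere. Polar coordinates give $\int_\Omega(a\cdot e)^2d\mu_x\ge c|a|^2$ for $x\in D$, with $c>0$ independent of $N$. Hence \eqref{key} holds with $c\|u\|_{L^p(D)}$ on the left. The argument of Subsection \ref{sub:main} then shows that bounded sequences in $\mcS_{\rho,p}(\R^d)$ are precompact in $L^p(D;\R^d)$. This contains the local result \cite[Theorem 3.1]{DMT}.

\subsection*{Concentrating kernels}
Theorem \ref{thm:seq} does not cover kernels $\rho_n$ that converge to a Dirac mass, as in \cite{BBM,Po}. Their pointwise lower limit vanishes a.e., and we make no claim about that regime.

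\end{document}
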